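\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Generators for the Semi-invariants of Symmetric Quivers:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

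\begin{document}
\maketitle

\begin{abstract}
Let $(Q,\sigma)$ be a symmetric quiver without oriented cycles. For finite and tame type, Aragona showed that the semi-invariants of its orthogonal and symplectic representations are generated by determinants $c^V$ and Pfaffians $pf^V$, where the $V$ that give Pfaffians are recognised from their almost split sequences. We give a short proof that makes no use of the type of $Q$, and so also establishes the general statement conjectured by Aragona. The first fundamental theorem of invariant theory writes every semi-invariant as a linear combination of Pfaffians of matrices of paths. Each of these Pfaffians then factors into the required generators, because a skew-symmetric form has even rank.
\end{abstract}

\section*{Introduction}

Symmetric quivers, due to Derksen and Weyman [DW2], play for the orthogonal and symplectic groups the role that quivers play for the general linear groups. The semi-invariants of an ordinary quiver without oriented cycles are spanned by Schofield's determinants ([S], [DW1], [DZ], [SV]). For a symmetric quiver some of these determinants become squares, and their square roots are needed as well.

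We work over an algebraically closed field $\K$ of characteristic $0$, as in [A1] and [A2]. Let $(Q,\sigma)$ be a symmetric quiver and $\beta$ a symmetric dimension vector. The orthogonal representations of dimension $\beta$ form a vector space $ORep(Q,\beta)$, on which a product $SO(Q,\beta)$ of special linear and special orthogonal groups acts. The symplectic ones form a space $SpRep(Q,\beta)$, on which a product $SSp(Q,\beta)$ of special linear and symplectic groups acts. The rings of semi-invariants are
\[
OSI(Q,\beta)=\K[ORep(Q,\beta)]^{SO(Q,\beta)},\qquad
SpSI(Q,\beta)=\K[SpRep(Q,\beta)]^{SSp(Q,\beta)}.
\]
Write $\langle\cdot,\cdot\rangle$ for the Euler form, $\tau$ for the Auslander--Reiten translation and $\nabla$ for the duality defined by $\sigma$. If $V$ is a representation of $Q$ with canonical projective resolution $d^V$, and $\langle\udim V,\beta\rangle=0$, then $c^V(W)=\det\Hom_Q(d^V,W)$ belongs to both rings. We prove the following two theorems.

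\begin{teo}\label{t1}
For every symmetric quiver $(Q,\sigma)$ without oriented cycles and every symmetric dimension vector $\beta$, the following elements generate $SpSI(Q,\beta)$:
\begin{itemize}
\item[(i)] $c^V$, for $V$ indecomposable with $\langle\udim V,\beta\rangle=0$;
\item[(ii)] $pf^V=\sqrt{c^V}$, for those $V$ in (i) such that $\tau V\cong\nabla V$ and the middle term of the almost split sequence $0\to\nabla V\to Z\to V\to0$ is orthogonal.
\end{itemize}
\end{teo}

\begin{teo}\label{t2}
Under the same hypotheses, the following elements generate $OSI(Q,\beta)$:
\begin{itemize}
\item[(i)] $c^V$, for $V$ indecomposable with $\langle\udim V,\beta\rangle=0$;
\item[(ii)] $pf^V=\sqrt{c^V}$, for those $V$ in (i) such that $\tau V\cong\nabla V$ and the middle term of the almost split sequence $0\to\nabla V\to Z\to V\to0$ is symplectic.
\end{itemize}
\end{teo}

That the square roots in (ii) are polynomials is part of the assertion. For finite and tame type these are Theorems 1 and 2 of Aragona's thesis [A1] (see also [A2], [A3]). In general they are its Conjectures 1.2.1 and 1.2.2. The argument in [A1] goes through the classification of symmetric quivers, reflection functors, Schur functors and generic decompositions, one type at a time.

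Two earlier results apply to all types. Lopatin [Lo], building on [LoZ], found generators in a more general setting in the form of partial linearizations of Pfaffians. Sam [Sa, Section 2] proved that the semi-invariants are spanned by the square roots of those $c^V$ which are squares. He also allows mixed signs and any characteristic other than $2$. His proof follows [DW1]: it enlarges the quiver, removes the vertices of weight zero and then treats a quiver with two vertices, using both the first fundamental theorems and Schur functors. Neither result identifies the representations in (ii), and we use neither.

Our proof has two steps, and treats the orthogonal and symplectic cases together. The first step shows that Pfaffians of skew matrices of paths span the ring. It is the method of Schofield and Van den Bergh [SV] with Pfaffians in place of determinants. Polarized Pfaffians occur already in [ATZ], and the outcome is in substance a special case of the theorem of [Lo]. The second step factors such a Pfaffian. If $V$ is the cokernel of a skew matrix, then $\Hom_Q(V,W)$ is the radical of a skew-symmetric form, so the parity of its dimension depends only on $\udim W$. This is an elementary analogue of Mumford's parity theorem [Mu]. We compare it with Auslander's formula [Au] for the multiplicity of a summand in terms of an almost split sequence. This comparison, which we have not found in the literature, produces condition (ii) and replaces all the case analysis.

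Section 1 fixes the notation and merges the two theorems into one statement. Sections 2 and 3 contain the two steps. The textbook results on which we rely are stated in Appendices A and B.

\section{Main results}

\subsection{Symmetric quivers}

Let $Q=(Q_0,Q_1)$ be a finite quiver without oriented cycles and $A=\K Q$ its path algebra. A path $p$ has tail $tp$ and head $hp$. Paths are composed from right to left, and $e_x$ is the trivial path at $x$. Representations are finite-dimensional left $A$-modules, with $V(x)=e_xV$. We put $[V,W]=\dim\Hom_Q(V,W)$, and we write $f\doteq g$ if $f$ is a nonzero scalar multiple of $g$.

A \emph{symmetric quiver} is such a $Q$ together with an involution $\sigma$ of $Q_0$ and of $Q_1$ satisfying $t\sigma(a)=\sigma(ha)$ and $h\sigma(a)=\sigma(ta)$. (In [A1] the arrows $x\to\sigma x$ are also required to be fixed. We do not need this.) The rules
\[
e_x^*=e_{\sigma x},\qquad a^*=-\sigma(a)\quad(a\in Q_1)
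\]
define an anti-involution of $A$, which sends each path to a path up to sign. The dual $\nabla V$ is $\Hom_\K(V,\K)$ with the action $(p\xi)(v)=\xi(p^*v)$. We identify $\nabla\nabla V$ with $V$.

\begin{definition}
Let $\eps=\pm1$. An \emph{$\eps$-form} on a representation $W$ is a nondegenerate bilinear form such that
\[
(v,w)=\eps(w,v),\qquad (pv,w)=(v,p^*w)\qquad(v,w\in W,\ p\in A).
\]
Equivalently, it is an isomorphism $\theta:W\to\nabla W$ with $\nabla\theta=\eps\theta$. We call $W$ \emph{orthogonal} if it has a $1$-form, and \emph{symplectic} if it has a $(-1)$-form.
\end{definition}

For every $U$ and for both signs, $U\oplus\nabla U$ has the $\eps$-form
\begin{equation}\label{hyp}
(u+\xi,\,u'+\xi')=\xi(u')+\eps\,\xi'(u).
\end{equation}

Fix $\eps$ and a \emph{symmetric} dimension vector $\beta$, that is, one with $\beta(\sigma x)=\beta(x)$. For $\eps=-1$ the symplectic group is defined only if $\beta$ is even at the vertices fixed by $\sigma$, and we assume this. Choose spaces $E_x$ of dimension $\beta(x)$, each with a basis. On $E=\bigoplus_xE_x$ choose a nondegenerate form with $(v,w)=\eps(w,v)$ and $(E_x,E_y)=0$ for $y\ne\sigma x$.

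Let $R$ be the vector space of all families $W=(W(a):E_{ta}\to E_{ha})_{a\in Q_1}$ for which this form is an $\eps$-form. Let $G$ be the group of isometries of $E$ that preserve each $E_x$ and have determinant $1$ on it. It has a factor $SL(E_x)$ for each pair $\{x,\sigma x\}$ with $x\neq\sigma x$, and a factor $SO(E_x)$ or $Sp(E_x)$ for each fixed vertex. It acts on $R$ by conjugation. Thus $\K[R]^G$ is $OSI(Q,\beta)$ for $\eps=1$ and $SpSI(Q,\beta)$ for $\eps=-1$.

\subsection{The main results}

Let $0\to P_1\xrightarrow{d}P_0\to V\to0$ be a projective resolution. If $\langle\udim V,\beta\rangle=0$, then $\Hom_Q(d,W)$ is a square matrix for $W\in R$. Its determinant $c^V(W)$ is $G$-invariant, because $G$ has determinant $1$ on each $E_x$.

Up to a nonzero scalar, $c^V$ does not depend on the resolution. Indeed, by (B1) two resolutions differ by identity maps and by isomorphisms of projectives. These multiply $c^V$ by a polynomial without zeros on $R$, hence by a constant.

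\begin{definition}
An indecomposable representation $U$ is \emph{$\tau$-selfdual} if $\tau U\cong\nabla U$. It is then not projective, and we write $0\to\nabla U\to Z_U\to U\to0$ for its almost split sequence.
\end{definition}

Theorems \ref{t1} and \ref{t2} are the cases $\eps=-1$ and $\eps=1$ of the following statement.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] If $U$ is $\tau$-selfdual and $Z_U$ has a $(-\eps)$-form, then $\langle\udim U,\beta\rangle=0$ and $c^U$ is the square of an element $pf^U\in\K[R]^G$.
\item[(b)] The algebra $\K[R]^G$ is generated by these $pf^U$ together with the $c^U$ for $U$ indecomposable with $\langle\udim U,\beta\rangle=0$.
\end{itemize}
\end{theorem}

\subsection{Skew matrices of paths}

For a sequence of vertices $\bx=(x_1,\dots,x_m)$ put $P(\bx)=\bigoplus_jAe_{x_j}$ and $W(\bx)=\bigoplus_jW(x_j)$. We take all projective modules in this form. A morphism $\phi:P(\by)\to P(\bx)$ is right multiplication by a matrix with entries $\phi_{ij}\in e_{y_i}Ae_{x_j}$, and $\Hom_Q(\phi,W)$ is the map
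\[
W(\phi):W(\bx)\to W(\by),\qquad (W(\phi)w)_i=\sum_j\phi_{ij}w_j .
\]
Put $P(\bx)^*=P(\sigma\bx)$, and define $\phi^*:P(\bx)^*\to P(\by)^*$ by $(\phi^*)_{ji}=(\phi_{ij})^*$. Then $\phi^{**}=\phi$. This duality is the functor $\Hom_A(-,A)$, with right modules turned into left modules by means of $*$. If $W$ has an $\eps$-form, then $W(\phi^*)$ is the adjoint of $W(\phi)$:
\begin{equation}\label{adj}
\sum_i\big(v_i,(W(\phi)w)_i\big)=\sum_j\big((W(\phi^*)v)_j,w_j\big)
\qquad(v\in W(\sigma\by),\ w\in W(\bx)).
\end{equation}

\begin{definition}
A morphism $\phi:P(\bx)^*\to P(\bx)$ is \emph{$\eps$-skew} if $\phi^*=-\eps\phi$. For such a $\phi$ and a representation $W$ with an $\eps$-form, define a bilinear form on $W(\bx)$ by
\[
\omega_\phi(v,w)=\sum_{i,j}(v_i,\phi_{ij}w_j).
\]
\end{definition}

By \eqref{adj}, $\omega_\phi$ is skew-symmetric. Its radical is $\ker W(\phi)=\Hom_Q(\coker\phi,W)$. A skew-symmetric form has even rank, so
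\begin{equation}\label{parity}
[\coker\phi,W]\equiv\sum_j\dim W(x_j)\pmod 2 .
\end{equation}
This holds for every $W$ with an $\eps$-form, whatever its dimension vector.

For $W\in R$, let $\Pf_\phi(W)$ be the Pfaffian of $\omega_\phi$ in the chosen basis of $\bigoplus_jE_{x_j}$, or $0$ if this space has odd dimension. Since $G$ acts on this space with determinant $1$, we have $\Pf_\phi\in\K[R]^G$. Moreover $\Pf_\phi(W)^2\doteq\det W(\phi)$ as functions of $W$. In particular,
\begin{equation}\label{square}
\text{if $\phi$ is injective and $V=\coker\phi$, then }\langle\udim V,\beta\rangle=0\text{ and }\Pf_\phi^2\doteq c^V.
\end{equation}

\section{Semi-invariants of symmetric quivers as Pfaffians}

\begin{proposition}\label{span}
The space $\K[R]^G$ is spanned by $1$ and the functions $\Pf_\phi$, where $\phi:P(\bx)^*\to P(\bx)$ is $\eps$-skew and $\beta(x_j)>0$ for all $j$.
\end{proposition}

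\begin{proof}
For a path $p$ of positive length and $W\in R$, consider the bilinear form
\[
B_p(v,w)=(v,W(p)w)\qquad(v\in E_{\sigma hp},\ w\in E_{tp}).
\]
Given such paths $p_1,\dots,p_N$ and a tensor $T\in\bigotimes_k(E_{\sigma hp_k}\otimes E_{tp_k})$, put
\[
f_T=(B_{p_1}\otimes\dots\otimes B_{p_N})(T)\in\K[R].
\]
We call the $2N$ tensor positions \emph{slots}; each $B_{p_k}$ has two of them.

The map $T\mapsto f_T$ is $G$-equivariant. Already when the $p_k$ run over the arrows, the $f_T$ span the polynomials of degree $N$ on $R$. As $G$ is linearly reductive, the invariants of positive degree are spanned by the $f_T$ with $T$ invariant. By Corollary \ref{fft} it suffices to treat the case where $T$ is a product of pairing tensors $\kappa_x$ and volume tensors $\vol_x$, distributed in some way over the slots.

\smallskip
\emph{Removing the pairing tensors.} A pairing tensor cannot occupy both slots of one $B_p$, because then $tp=hp$ and $p$ would be an oriented cycle. So it joins two different factors $B_p$ and $B_q$. We have $B_p(v,w)=\eps B_{p^*}(w,v)$, and $p^*$ is a path up to sign. Hence, at the cost of a sign, we may assume that the pairing tensor is $\kappa_x=\sum_iu_i\otimes u_i'$, placed in the second slot of $B_p$ and the first slot of $B_q$. Then $tp=x=hq$, and
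\[
\sum_iB_p(v,u_i)\,B_q(u_i',w)=B_{pq}(v,w).
\]
So $\pm f_T$ has an expression of the same kind with one pairing tensor fewer. Repeating this, we may assume that $T$ is a product of volume tensors $\vol_{x_1},\dots,\vol_{x_m}$ only, with all $\beta(x_j)>0$.

\smallskip
\emph{Recognising a Pfaffian.} The space $M=E_{x_1}\oplus\dots\oplus E_{x_m}$ has dimension $2N$. Let $u_1,\dots,u_{2N}$ be its chosen basis. Suppose that the two slots of $B_{p_k}$ are occupied by the volume tensors numbered $i_k$ and $j_k$ (possibly equal). Define a bilinear form on $M$ by $b_k(v,w)=B_{p_k}(v_{i_k},w_{j_k})$. Then
\begin{equation}\label{expand}
f_T=\pm\sum_{s\in S_{2N}}\sgn(s)\prod_{k=1}^Nb_k(u_{s(2k-1)},u_{s(2k)}).
\end{equation}
Indeed, the term of $s$ vanishes unless, for each $j$, it puts the basis of the $j$-th summand of $M$ into the slots of the $j$-th volume tensor. These $s$ form one coset of $S_{\beta(x_1)}\times\dots\times S_{\beta(x_m)}$. Up to a common sign, their terms are those obtained by expanding the volume tensors in $T$.

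Let $\psi_k:P(\bx)^*\to P(\bx)$ have entry $p_k$ in position $(i_k,j_k)$ and zeros elsewhere. Then $\phi_k=\psi_k-\eps\psi_k^*$ is $\eps$-skew, and $\omega_{\phi_k}(v,w)=b_k(v,w)-b_k(w,v)$. By formula \eqref{pf} for the Pfaffian, the sum in \eqref{expand} is the coefficient of $z_1\cdots z_N$ in
\[
\Pf_{z_1\phi_1+\dots+z_N\phi_N}.
\]
By interpolation, this coefficient is a linear combination of the values of this polynomial at points $z\in\K^N$. Each value is a function of the required form.
\end{proof}

\section{Pfaffians and almost split sequences}

\subsection{Selfdual almost split sequences}

Let $U$ be indecomposable and not projective, with minimal resolution $d:P_1\to P_0$. Put $U^\dagger=\coker d^*$. By (B2), $U^\dagger$ is indecomposable and not projective, $d^*$ is its minimal resolution, and $\nabla U^\dagger\cong\tau U$. Hence $U^{\dagger\dagger}\cong U$, and $U$ is $\tau$-selfdual exactly when $U^\dagger\cong U$. If $\langle\udim U,\beta\rangle=0$, then \eqref{adj} gives
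\begin{equation}\label{dagger}
c^{U^\dagger}\doteq c^U\quad\text{on }R.
\end{equation}

The next lemma uses a standard device from the theory of forms in additive categories (compare [QSS]).

\begin{lemma}\label{sign}
Let $U$ be $\tau$-selfdual.
\begin{itemize}
\item[(a)] $Z_U$ has an $\eta$-form for at least one sign $\eta$.
\item[(b)] $U$ has an $\eta$-skew projective resolution for at least one sign $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be a complex of one of two kinds, with dual $X'$:
\begin{itemize}
\item in (a), $X$ is the almost split sequence ending in $U$, and $X'=\nabla X$;
\item in (b), $X$ is the minimal resolution $d:P_1\to P_0$, and $X'$ is $d^*:P_0^*\to P_1^*$.
\end{itemize}
Then $X'$ is again an almost split sequence ending in $U$, respectively a minimal resolution of $U$. By uniqueness there is an isomorphism $\gamma:X\to X'$. Its dual $\gamma'$ is also a morphism $X\to X'$, and $\gamma''=\gamma$.

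The complex $X$ is indecomposable. In (a) it is a nonsplit exact sequence with indecomposable end terms, and in (b) it is the minimal resolution of an indecomposable. So its endomorphism ring is local. Since $(\gamma+\gamma')+(\gamma-\gamma')=2\gamma$, one of $\gamma\pm\gamma'$ is an isomorphism $\theta$, and it satisfies $\theta'=\pm\theta$.

In (a), the middle component $Z_U\to\nabla Z_U$ of $\theta$ is the required form.

In (b), $\theta$ consists of isomorphisms $\theta_1:P_1\to P_0^*$ and $\theta_0:P_0\to P_1^*$ with $\theta_0d=d^*\theta_1$ and $\theta_0^*=\pm\theta_1$. So $\phi=\theta_0d:P_1\to P_1^*$ is a resolution of $U$, and $\phi^*=d^*\theta_0^*=\pm\phi$.
\end{proof}

\begin{lemma}\label{even}
Let $V$ be the cokernel of an $\eps$-skew morphism. Let $U$ be $\tau$-selfdual, and suppose that $Z_U$ has an $\eps$-form. Then the multiplicity $\mu$ of $U$ as a direct summand of $V$ is even.
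\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\to\Hom_Q(V,\nabla U)\to\Hom_Q(V,Z_U)\to\Hom_Q(V,U).
\]
For indecomposable $V'$, the maps $V'\to U$ that lift to $Z_U$ are the non-isomorphisms, by (B3). They form a subspace of codimension $1$ if $V'\cong U$, and of codimension $0$ otherwise. So the last map above has a cokernel of dimension $\mu$, and
\[
\mu=[V,\,U\oplus\nabla U]-[V,Z_U].
\]
The representations $U\oplus\nabla U$ and $Z_U$ have the same dimension vector. Both have $\eps$-forms, the first by \eqref{hyp}. By \eqref{parity} the two terms on the right have the same parity.
\end{proof}

\begin{corollary}\label{criterion}
A $\tau$-selfdual $U$ has an $\eps$-skew projective resolution if and only if $Z_U$ has a $(-\eps)$-form.
\end{corollary}

\begin{proof}
By Lemma \ref{even} with $V=U$, there is no sign $\eta$ for which $U$ has an $\eta$-skew resolution and $Z_U$ has an $\eta$-form. By Lemma \ref{sign}, each of the two properties holds for some sign. So each holds for exactly one sign, and the two signs are opposite.
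\end{proof}

\begin{example}
Let $Q$ be $1\xrightarrow{a}2$ with $\sigma(1)=2$, and let $U$ be the simple representation at $1$. Its resolution is the $1\times1$ matrix $(a)$, which is $1$-skew because $a^*=-a$. The middle term $Z_U=Ae_1$ is symplectic. On orthogonal representations $W(a)$ is a skew-symmetric matrix, and $pf^U$ is its Pfaffian.
\end{example}

\subsection{End of the proof of Theorem \ref{main}}

Part (a) follows from Corollary \ref{criterion} and \eqref{square}.

For part (b), take a nonzero $\Pf_\phi$ as in Proposition \ref{span}. We show that it is a scalar multiple of a product of the stated generators. Choose $W\in R$ with $\Pf_\phi(W)\ne0$, so that $W(\phi)$ is bijective.

First, $\phi$ is injective. Its image is projective, since $A$ is hereditary. So $L=\ker\phi$ is a direct summand of $P(\sigma\bx)$, and hence a direct sum of modules $Ae_{\sigma x_j}$. Any map $L\to W$ extends to $P(\sigma\bx)$. The extension factors through $\phi$, because $W(\phi)$ is surjective, so it vanishes on $L$. Thus $\Hom_Q(L,W)=0$. But $[Ae_{\sigma x_j},W]=\beta(x_j)>0$ for all $j$, so $L=0$.

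Write $V=\coker\phi\cong\bigoplus_UU^{\mu(U)}$, with the $U$ indecomposable and pairwise non-isomorphic. Since $W(\phi)$ is bijective, $\Hom_Q(V,W)=\Ext^1_Q(V,W)=0$. So every summand $U$ satisfies $\langle\udim U,\beta\rangle=0$. No summand is projective, because $\Hom_A(V,A)\cong\ker\phi^*=\ker\phi=0$.

By (B1), $\phi$ is isomorphic to the direct sum of an identity map and the minimal resolutions of the summands of $V$. This has two consequences. One is
\begin{equation}\label{prod}
\Pf_\phi^2\doteq\prod_U(c^U)^{\mu(U)}.
\end{equation}
The other is $V=\coker\phi^*\cong\bigoplus_U(U^\dagger)^{\mu(U)}$, so that $\mu(U^\dagger)=\mu(U)$. We now group the factors of \eqref{prod}.
\begin{itemize}
\item If $U^\dagger\not\cong U$, then by \eqref{dagger} the factors of $U$ and $U^\dagger$ together give the square of $(c^U)^{\mu(U)}$, up to a scalar.
\item If $U^\dagger\cong U$ and $\mu(U)$ is even, the factor of $U$ is the square of $(c^U)^{\mu(U)/2}$.
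\item If $U^\dagger\cong U$ and $\mu(U)$ is odd, then $Z_U$ has no $\eps$-form, by Lemma \ref{even}. So it has a $(-\eps)$-form, by Lemma \ref{sign}(a). By part (a) of the theorem, the factor of $U$ is the square of $(pf^U)^{\mu(U)}$.
\end{itemize}
Hence $\Pf_\phi^2\doteq F^2$, where $F$ is a product of the stated generators. As $\K[R]$ is a domain and $\K$ is algebraically closed, $\Pf_\phi\doteq F$. This proves Theorem \ref{main}, and with it Theorems \ref{t1} and \ref{t2}. \qed

\appendix

\section{Invariant theory}

Let $F$ be a vector space with basis $u_1,\dots,u_n$, where $n\geq1$. Its \emph{volume tensor} is $\sum_{s\in S_n}\sgn(s)\,u_{s(1)}\otimes\dots\otimes u_{s(n)}$. Its \emph{pairing tensor} is the element of $F\otimes F^\vee$ corresponding to the identity map, where $F^\vee$ is the dual space.

\begin{theorem}[First fundamental theorem]
Let $H$ be $SL(F)$, $SO(F)$ or $Sp(F)$. In the last two cases identify $F^\vee$ with $F$ through the form. The $H$-invariants in a tensor product of copies of $F$ and $F^\vee$ are spanned by products of pairing tensors and of volume tensors of $F$ and $F^\vee$, placed in arbitrary positions.
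\end{theorem}

\begin{proof}
This is the multilinear case of [We, Theorems 2.6.A, 2.9.A and 6.1.A].
\end{proof}

In the setting of Section 1, let $\vol_x$ be the volume tensor of $E_x$, for $\beta(x)>0$. Let $\kappa_x=\sum_iu_i\otimes u_i'\in E_x\otimes E_{\sigma x}$, where $(u_i)$ and $(u_i')$ are bases of $E_x$ and $E_{\sigma x}$ with $(u_i',u_j)=\delta_{ij}$. Exchanging the two factors turns $\kappa_x$ into $\eps\kappa_{\sigma x}$. The form identifies $E_{\sigma x}$ with $E_x^\vee$, so applying the theorem to each factor of $G$ gives the following.

\begin{corollary}\label{fft}
The $G$-invariants in $E_{y_1}\otimes\dots\otimes E_{y_r}$ are spanned by products of tensors $\kappa_x$ and $\vol_x$, placed in arbitrary positions.
\end{corollary}

The Pfaffian of a skew-symmetric form $\omega$ in a basis $u_1,\dots,u_{2N}$ is
\begin{equation}\label{pf}
\Pf(\omega)=\frac{1}{2^NN!}\sum_{s\in S_{2N}}\sgn(s)\prod_{k=1}^N\omega(u_{s(2k-1)},u_{s(2k)}).
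\end{equation}
Its square is the determinant of the matrix of $\omega$, and a change of basis $g$ multiplies it by $\det g$.

\section{Quiver representations and Auslander--Reiten theory}

The following facts can be found in [ARS, Chapters I--V].

\begin{itemize}
\item[(B1)] The algebra $A$ is hereditary, and $\langle\udim V,\udim W\rangle=[V,W]-\dim\Ext^1_Q(V,W)$. Decompositions into indecomposables are unique. An indecomposable representation, or bounded complex of representations, has a local endomorphism ring with residue field $\K$. Minimal projective resolutions are unique up to isomorphism and compatible with direct sums. Every projective resolution $0\to P_1\to P_0\to V\to0$ is isomorphic to the direct sum of the minimal one and the identity map of a projective.

\item[(B2)] Let $U$ be indecomposable and not projective, with minimal resolution $d$. Then $\Hom_A(d,A)$ is a minimal projective presentation of an indecomposable non-projective right module $\Tr U$, and $\tau U=\Hom_\K(\Tr U,\K)$. The map $\Hom_A(d,A)$ is injective, since $\Hom_A(U,A)=0$ over a hereditary algebra.

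\item[(B3)] For such a $U$ there is an almost split sequence $0\to\tau U\to Z\to U\to0$, unique up to isomorphism. It does not split, and its end terms are indecomposable. A morphism $V\to U$ lifts to $Z$ if and only if it is not a split epimorphism. A duality of module categories takes almost split sequences to almost split sequences.
\end{itemize}

\section*{References}

\begin{itemize}
\item[{[A1]}] R. Aragona, \emph{Semi-invariants of symmetric quivers}, PhD thesis, Universit\`a di Roma ``Tor Vergata'', arXiv:1006.4378.
\item[{[A2]}] R. Aragona, \emph{Semi-invariants of symmetric quivers of finite type}, arXiv:0910.1070.
\item[{[A3]}] R. Aragona, \emph{Semi-invariants of symmetric quivers of tame type}, Algebr. Represent. Theory 15 (2012), no. 6; arXiv:1007.0882.
\item[{[ARS]}] M. Auslander, I. Reiten, S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.
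\item[{[ATZ]}] H. Aslaksen, E.-C. Tan, C.-B. Zhu, \emph{Invariant theory of special orthogonal groups}, Pacific J. Math. 168 (1995), 207--215.
\item[{[Au]}] M. Auslander, \emph{Representation theory of finite-dimensional algebras}, Contemp. Math. 13 (1982), 27--39.
\item[{[DW1]}] H. Derksen, J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.
\item[{[DW2]}] H. Derksen, J. Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. 94 (2002), 151--173.
\item[{[DZ]}] M. Domokos, A. N. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups 6 (2001), 9--24.
\item[{[Lo]}] A. A. Lopatin, \emph{Invariants of quivers under the action of classical groups}, J. Algebra 321 (2009), 1079--1106.
\item[{[LoZ]}] A. A. Lopatin, A. N. Zubkov, \emph{Semi-invariants of mixed representations of quivers}, Transform. Groups 12 (2007), 341--369.
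\item[{[Mu]}] D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.
\item[{[QSS]}] H.-G. Quebbemann, W. Scharlau, M. Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979), 264--289.
\item[{[S]}] A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. (2) 43 (1991), 385--395.
\item[{[Sa]}] S. V Sam, \emph{Symmetric quivers, invariant theory, and saturation theorems for the classical groups}, Adv. Math. 229 (2012), 1104--1135.
\item[{[SV]}] A. Schofield, M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. (N.S.) 12 (2001), 125--138.
\item[{[We]}] H. Weyl, \emph{The Classical Groups}, 2nd ed., Princeton University Press, 1946.
\end{itemize}

\end{document}
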